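\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\title{\huge Multivalued Shattering\\ with Alphabet-Free Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\medskip\noindent{\scshape Proof:}}{\hfill $\Box$\medskip\par}
\newcommand{\forb}{\mathsf{forb}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbi}{\mathcal{M}_{\rm bi}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
We determine the extremal function of multivalued shattering up to an absolute
constant in the base.

Consider a $k$-ary code of length $n$ in which, for all symbols $i<j$, no $s_{i,j}$
coordinates carry every word over $\{i,j\}$. F\"uredi and Sali showed that the largest
such code has order $n^p$, where $p=\sum(s_{i,j}-1)$. Their bounds can differ by a factor
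$\binom k2^p$. We prove that the maximum size lies between
$$(n/p)^p\qquad\hbox{and}\qquad(4en/p)^p$$
for every alphabet and every $n\ge p$. For $n\ge2p$ it is at most $4^p\binom np$, and an
exponential factor is necessary here. The product construction is asymptotically optimal
exactly when the pairs with $s_{i,j}>1$ form a triangle-free graph. For equal $s_{i,j}$
we also find the logarithm of the maximum asymptotically for $n\le p$, where three
further regimes appear.
\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$ and $(k)=\{0,\dots,k-1\}$. A \emph{code} is a set
$\cC\subseteq(k)^n$, and $\cC|_S$ is the set of restrictions of its words to
$S\subseteq[n]$. For a pair of symbols $g=\{i,j\}$, the code \emph{$g$-shatters} (or
\emph{$(i,j)$-shatters}) $S$ if $g^S\subseteq\cC|_S$. Over two symbols this is ordinary
shattering, and the extremal problem has a classical answer.

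\begin{thm}\label{thm:sauer}{\rm[Sauer \cite{Sa}, Perles, Shelah \cite{Sh}, Vapnik,
Chervonenkis \cite{VC}]}\enskip
The largest binary code of length $n$ that shatters no $d+1$ coordinates has
$\binom n{\le d}=\sum_{i\le d}\binom ni$ words.
\end{thm}

Let $\vec s=(s_g)$ assign a positive integer to every pair $g\subseteq(k)$. Put
$$d_g=s_g-1,\qquad p=\sum_g d_g,$$
and assume $p\ge1$. Call a code \emph{admissible} if it $g$-shatters no set of size
$s_g$, for any $g$. Subcodes and projections of admissible codes are admissible. Let
$\forb(n,\vec s)$ be the largest size of an admissible code of length $n$, and set
$$\pi(\vec s)=\prod_g\frac{(d_g/p)^{d_g}}{d_g!}\qquad(0^0=1).$$

\begin{thm}\label{thm:FS}{\rm[F\"uredi and Sali \cite{FS}]}\enskip
For fixed $\vec s$ and $n\to\infty$,
\begin{equation}\label{eq:FS}
(1+o(1))\,\pi(\vec s)\,n^p\le\forb(n,\vec s)\le(1+o(1))\frac{n^p}{\prod_g d_g!}.
\end{equation}
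\end{thm}

The upper bound is the leading term of their multinomial sum. The lower bound comes from
the \emph{product construction} \cite{AGS,FS}, with the block lengths optimized: each
pair $g$ gets about $nd_g/p$ coordinates of its own, carrying an extremal code of
Theorem~\ref{thm:sauer} over $g$. When all $s_g$ are equal, the two sides of
(\ref{eq:FS}) differ by the factor $\binom k2^p$. F\"uredi and Sali name this lack of
sharpness as their principal open problem.

Later papers treat other forbidden configurations \cite{ADLS,ELS} or exponential bounds
\cite{DS}, and we know of none that narrows (\ref{eq:FS}). The closest recent result is
due to Hanneke, Meng, Moran and Shaeiri \cite{HMMS}: a code of DS-dimension $D$ has at
most $\sum_{i\le D}\binom ni(k-1)^i$ words. The product construction has DS-dimension at
least $p$, so this can give nothing below $(k-1)^p\binom np$ here.

Our main result removes the dependence on the alphabet.

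\begin{thm}\label{thm:main}
For all $n$, $k$ and $\vec s$,
\begin{equation}\label{eq:all}
\forb(n,\vec s)\le\binom{n+2p}{n},
\end{equation}
and for $n\ge2p$,
\begin{equation}\label{eq:long}
\forb(n,\vec s)\le\min\left\{4^p,\ (4p+1)\Bigl(2-\frac2k\Bigr)^{2p}\right\}\binom np .
\end{equation}
For every $n\ge p$ we have
\begin{equation}\label{eq:theta}
\left(\frac np\right)^p\le\forb(n,\vec s)\le\left(\frac{4en}p\right)^p.
\end{equation}
On the other hand, if $k=3$ and the three $s_g$ are equal, then for $n\ge p$
\begin{equation}\label{eq:exp}
\forb(n,\vec s)\ge\frac{2^{p/3}}{64(p+1)^2}\binom np .
\end{equation}
\end{thm}

Thus $\forb(n,\vec s)^{1/p}=\Theta(n/p)$ for $n\ge p$, with absolute constants. By
(\ref{eq:exp}), the natural guess $\forb(n,\vec s)\le\binom n{\le p}$ is false, and the
base $4$ in (\ref{eq:long}) cannot be replaced by anything below $2^{1/3}$.

The second result measures how far the product construction is from optimal. Let $G$ be
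the graph on $(k)$ whose edges are the pairs with $d_g>0$. Let $\tau$ be the minimum of
$\sum_{g\in F}d_g$ over the edge sets $F$ that contain an edge of every triangle of $G$.

\begin{thm}\label{thm:triangle}
The limit $\rho(\vec s)=\lim_{n\to\infty}\forb(n,\vec s)/(\pi(\vec s)n^p)$ exists.
If $G$ is triangle-free, then $\rho(\vec s)=1$, and in fact
\begin{equation}\label{eq:exact}
\forb(n,\vec s)=\max_{\sum n_g=n}\ \prod_{g\in E(G)}\binom{n_g}{\le d_g}.
\end{equation}
Otherwise
\begin{equation}\label{eq:rho}
2^{\tau/12}\le\rho(\vec s)\le(700p/\tau)^{\tau}.
\end{equation}
Both estimates are best possible apart from the constants $12$ and $700$.
\end{thm}

Formula (\ref{eq:exact}) is a routine extension of \cite[Proposition 8]{FS}, where $G$ is
a star. The substance is (\ref{eq:rho}): a single triangle makes the product construction
asymptotically suboptimal, and $\rho(\vec s)=e^{o(p)}$ holds if and only if $\tau=o(p)$.
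The proof also shows that the upper bound in (\ref{eq:FS}) is too large by a factor of at
least $4$ whenever $G$ has two or more edges.

\section{Codes of bounded bi-dimension}
Following \cite{FS}, the \emph{bi-dimension} of a code is the largest size of a set that
it $g$-shatters for some $g$. Let $\Mbi(n,d)$ be the largest size of a code in $(k)^n$ of
bi-dimension at most $d$. This is the case where all $d_g$ equal $d$, so $p=d\binom k2$.
Theorem~\ref{thm:main} covers $n\ge p$, and the next theorem covers all remaining
lengths. Implied constants are absolute unless a subscript says otherwise.

\begin{thm}\label{thm:short}
Let $k\ge2$, $d\ge1$ and $1\le n\le p=d\binom k2$. Put $R=\Mbi(n,d)^{1/n}$ and
$$\Lambda=\min\left\{k,\ \ k^{\frac d{d+1}\left(1+\frac kn\right)},\ \ \frac pn\right\}.$$
Then
\begin{equation}\label{eq:short}
\Omega(\Lambda/\ln^2k)\le R\le O(\Lambda\ln k).
\end{equation}
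The logarithms can be dropped in the following ranges.
\begin{itemize}
\item[\rm(i)] If $n\le dk$, then $R=\Theta(k)$.
\item[\rm(ii)] If $k\ln^2k\le n\le k^{1+1/(d+1)}$, then $R=\Theta(k^{d/(d+1)})$.
\item[\rm(iii)] If $n\ge k^{1+1/(d+1)}$, then $R=\Theta_d(p/n)$. If $n\ge dk^{3/2}$, then
$R=\Theta(p/n)$.
\end{itemize}
\end{thm}

For $n\ge dk^{3/2}$ we have $\Lambda=p/n$, and for smaller $n$ we have
$\Lambda\ge\sqrt k/4$. Hence
$$\ln\Mbi(n,d)=(1+o(1))\,n\ln\Lambda\qquad\hbox{whenever }\Lambda\to\infty,$$
uniformly in all parameters. One may think of $R$ as the effective alphabet size. For
$d=1$ it has order $k$ up to length $k$, and it falls to order $\sqrt k$ by length
$k\ln^2k$. It stays there up to length $k^{3/2}$ and then decays like $k^2/n$.

\section{Proofs}
Here we prove the upper bounds. The lower bounds are in Section~\ref{sec:constr}.

Two words are \emph{adjacent} if they differ in exactly one coordinate. The two symbols
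in that coordinate form the \emph{type} of the adjacent pair. Haussler, Littlestone and
Warmuth \cite[Lemma 2.4]{HLW} proved that a binary code $\mathcal B$ shattering no $d+1$
coordinates has at most $d|\mathcal B|$ adjacent pairs.

\begin{lem}\label{lem:edges}
An admissible code $\cC$ has at most $d_g|\cC|$ adjacent pairs of type $g$.
\end{lem}
\begin{proof}
Call two words equivalent if they become equal when the two symbols of $g$ are
identified. Every adjacent pair of type $g$ lies within one class. The words of a class
take values in $g$ on the same set of coordinates and agree elsewhere. So a class is a
binary code shattering no $d_g+1$ coordinates. Apply the quoted bound to each class.
\end{proof}

\paragraph{Projection proof for Theorem~\ref{thm:main}.}
We average over random projections, an idea that goes back to Haussler \cite{Ha}. For
binary codes, recurrence (\ref{eq:rec2}) below is used by Wu \cite[Lemma 3]{Wu}.

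Let $\cC$ be nonempty and admissible. Let $f(m)$ be the average size of $\cC|_S$ over
all $m$-sets $S$, so $f(0)=1$ and $f(n)=|\cC|$. Choose an $m$-set $S$ and then $x\in S$
uniformly at random. Split $\cC|_S$ into \emph{lines}, two words being in the same line
if they agree outside $x$. With $\ell$ running over the sizes of the lines,
$$\mathbb E\sum1=f(m-1),\qquad\mathbb E\sum\ell=f(m),\qquad
\mathbb E\sum\binom\ell2\le\frac pm f(m).$$
The inequality is Lemma~\ref{lem:edges} for $\cC|_S$, since an adjacent pair lies in a
line for exactly one $x$. By Cauchy--Schwarz,
$f(m)^2\le f(m-1)\,\mathbb E\sum\ell^2$, and therefore
\begin{equation}\label{eq:rec1}
f(m)\le\left(1+\frac{2p}m\right)f(m-1).
\end{equation}
From $\ell-1\le\binom\ell2$ we also get
\begin{equation}\label{eq:rec2}
\left(1-\frac pm\right)f(m)\le f(m-1).
\end{equation}

Iterating (\ref{eq:rec1}) gives (\ref{eq:all}). By (\ref{eq:rec2}), the ratio
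$f(m)/\binom mp$ is nonincreasing for $m\ge p$. So for $n\ge2p$,
$$|\cC|\le\frac{f(2p)}{\binom{2p}p}\binom np\le
\frac{\binom{4p}{2p}}{\binom{2p}p}\binom np\le4^p\binom np,$$
because $4^{-m}\binom{2m}m$ decreases in $m$.

We may instead start the iteration from $f(a)\le k^a$, where
$a=\lfloor2p/(k-1)\rfloor$. This multiplies the last bound by $k^a/\binom{a+2p}a$. Since
$a=\lfloor(a+2p+1)/k\rfloor$ is a mode of the binomial distribution with parameters
$a+2p\le4p$ and $1/k$,
$$\binom{a+2p}ak^{-a}\left(1-\frac1k\right)^{2p}\ge\frac1{4p+1}.$$
This proves (\ref{eq:long}). The upper bound in (\ref{eq:theta}) follows for $n\ge2p$.
For $p\le n\le2p$ use $\binom{n+2p}n\le2^{n+2p}\le(8n/p)^p$. \hfill$\Box$

\medskip
Taking $\cC$ extremal and $m=n$ in (\ref{eq:rec2}) shows that
\begin{equation}\label{eq:mono}
\forb(n,\vec s)\Big/\binom np\quad\hbox{is nonincreasing for }n\ge p.
\end{equation}
In particular, the limit $\rho(\vec s)$ exists.

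\paragraph{Branching proof for Theorem~\ref{thm:triangle}.}
The symbols occurring in one coordinate of an admissible code form a clique of $G$. If
$G$ is triangle-free, we can therefore assign each nonconstant coordinate to the edge it
uses, and each constant coordinate to any edge. Theorem~\ref{thm:sauer}, applied to each
group, gives the upper bound in (\ref{eq:exact}), and the product construction attains
it. The weighted AM--GM inequality then gives $\rho(\vec s)=1$.

Now let $\tau>0$. A \emph{box} of $\cC$ is a set $S\subseteq[n]$ together with a pair
$\sigma(x)$ for each $x\in S$, such that $\prod_{x\in S}\sigma(x)\subseteq\cC|_S$. The
branching argument of \cite{FS} (see also \cite{HL}) shows that $\cC$ has at least
$|\cC|$ boxes. Indeed, this is clear for $n=0$. For $n\ge1$ let $\cC'=\cC|_{[n-1]}$, and
let $\cC_g$ consist of the words of $\cC'$ that extend to codewords by both symbols of
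$g$. Then $|\cC|\le|\cC'|+\sum_g|\cC_g|$. The boxes of $\cC'$, and the boxes of the codes
$\cC_g$ extended by $\sigma(n)=g$, are distinct boxes of $\cC$, so induction applies.

In a box of an admissible code, the set $A_g=\sigma^{-1}(g)$ has at most $d_g$ elements.
Call the box \emph{full} if $|A_g|=d_g$ for all $g$. Only $O_{\vec s}(n^{p-1})$ boxes are
not full, so it is enough to count the full ones.

Let $F\subsetneq E(G)$ contain an edge of every triangle, and let
$p'=\sum_{g\notin F}d_g$. Fix the sets $A_g$ for $g\in F$, and consider the full boxes
with these sets. For a coordinate $x$ outside these sets, let $L_x$ be the union of the
pairs $\sigma(x)$ over those boxes that contain $x$.

We claim that $L_x$ contains no pair $g=\{i,j\}$ with $g\in F$ or $d_g=0$. Otherwise
every word of $g^{A_g}$ occurs together with $i$ at $x$, by one box, and together with
$j$ at $x$, by another. Then $A_g\cup\{x\}$ is $g$-shattered, a contradiction.

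So $L_x$ is a clique of $G-F$, and $|L_x|\le2$. Each $x$ thus has at most one possible
label. By weighted AM--GM, the number of boxes under consideration is at most
\begin{equation}\label{eq:rest}
\max_{\sum n_g\le n}\ \prod_{g\notin F}\binom{n_g}{d_g}
\le\left(\frac n{p'}\right)^{p'}\prod_{g\notin F}\frac{d_g^{d_g}}{d_g!}.
\end{equation}

Take $F$ of weight $\tau$. It remains to count the choices of $(A_g)_{g\in F}$, each of
which is a box on a $\tau$-set $T$. Repeat the projection argument for $\cC|_T$, counting
only adjacent pairs whose type is in $F$. The symbols of a line of size $\ell$ form a
clique of $G$. By Mantel's theorem, at least $\binom\ell2-\ell^2/4=(\ell^2-2\ell)/4$
edges of this clique belong to $F$. Lemma~\ref{lem:edges} now gives
$\mathbb E\sum\ell^2\le(2+4\tau/m)f(m)$. Hence $f(m)\le2(1+2\tau/m)f(m-1)$, and
$$\bigl|\cC|_T\bigr|\le2^\tau\binom{3\tau}\tau\le(27/2)^\tau.$$
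A box on $T$ has $2^\tau$ ordered pairs of opposite corners, and each such pair
determines the box. So $T$ carries at most $(27/2)^{2\tau}2^{-\tau}<92^\tau$ boxes.
Multiply (\ref{eq:rest}) by $92^\tau\binom n\tau$ and divide by $\pi(\vec s)n^p$. As
$d_g!\le d_g^{d_g}$, we obtain
$$\rho(\vec s)\le\left(\frac{92e}\tau\right)^\tau\frac{p^p}{(p-\tau)^{p-\tau}}
\le\left(\frac{92e^2p}\tau\right)^\tau\le\left(\frac{700p}\tau\right)^\tau .$$
This is the upper bound in (\ref{eq:rho}). \hfill$\Box$

\medskip
We can also let $F$ consist of all edges but two, of weights $a$ and $b$, and bound the
number of choices of $(A_g)_{g\in F}$ by $\prod_{g\in F}\binom n{d_g}$. Then
(\ref{eq:rest}) improves the upper bound in (\ref{eq:FS}) by the factor
$(1+b/a)^a(1+a/b)^b\ge4$, as claimed in the Introduction.

\paragraph{Container proof for Theorem~\ref{thm:short}.}
Trivially $R\le k$, and (\ref{eq:all}) gives $R\le3ep/n$ for $n\le p$. The middle term of
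$\Lambda$ is at least $k$ when $n\le dk$, and it is $O(k^{d/(d+1)})$ when $n\ge k\ln^2k$.
So all upper bounds in Theorem~\ref{thm:short} follow from the next statement.

\begin{prop}\label{prop:plateau}
Let $n\le d\binom k2$, $r=d+1$ and $\omega=\max\{1,\,k\ln^2k/n\}^{1/r}$. Then
$$\Mbi(n,d)\le(1600e^4\omega)^n\,k^{d(n+k)/r}.$$
\end{prop}

We use the query scheme of Kleitman and Winston \cite{KW}. The idea of shrinking a code
by means of entries that never occur together appears in Raz \cite{Raz} and in Cibulka's
bound for reverse-free codes \cite{Ci}.

For $0<\alpha\le1$, call an $r$-uniform hypergraph on $[n]$ \emph{$\alpha$-sparse} if
each edge $S$ can be assigned a subset $U(S)\subsetneq S$ so that every set $U$ is
assigned to at most $2^{-r}(\alpha n/r)^{r-|U|}$ edges.

\begin{lem}\label{lem:sparse}
If $P$ is $\alpha$-sparse, then at most $\alpha^{-d}(2\alpha n)^\lambda/\lambda!$ sets of
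size $\lambda$ have all their $r$-subsets in $P$.
\end{lem}
\begin{proof}
We count the orderings $(x_1,\dots,x_\lambda)$ of such sets. Take $r$ empty slots and
insert $x_1,x_2,\dots$ in turn, each into the first empty slot. Whenever the slots are
full, holding a set $S$, discard the elements of $S\setminus U(S)$. Let $J_1,\dots,J_t$
be the successive sets of emptied slots, and let $b_h=|J_h|\ge1$. At the end
$a=\lambda-\sum b_h\le d$ elements remain.

The sets $J_h$ determine which index occupies which slot at every moment. Given them, we
recover the sequence backwards. The elements remaining at the end can be chosen in at
most $n^a$ ways. At the $h$-th discard the set $U(S)$ is already known, since its
elements are discarded later or never. So the discarded elements and their order can be
chosen in at most $2^{-r}(\alpha n/r)^{b_h}b_h!\le2^{-r}(\alpha n)^{b_h}$ ways.

For given $(b_1,\dots,b_t)$ there are at most $2^{rt}$ choices of the sets $J_h$. This
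gives at most $n^a(\alpha n)^{\lambda-a}\le\alpha^{-d}(\alpha n)^\lambda$ orderings.
Finally, there are $2^\lambda$ sequences of positive integers with sum at most $\lambda$.
\end{proof}

\noindent{\scshape Proof of Proposition~\ref{prop:plateau}:}
We may assume $n>dk$, since otherwise the bound exceeds $k^n$. Let $\cC$ have
bi-dimension at most $d$, and put $K=(400\omega)^r$. An \emph{item} is a pair $(i,U)$
with $i\in(k)$, $U\subseteq[n]$ and $1\le|U|\le d$. A word \emph{contains} this item if
it equals $i$ throughout $U$. Two items \emph{conflict} if no codeword contains both.

\smallskip\noindent\emph{The procedure.}
Fix $\mathbf c\in\cC$. Initially, $H_i$ is the family of $r$-sets on which some codeword
is constantly $i$, and $P_i$ is empty. A symbol $i$ is \emph{alive} while
$H_i\ne\emptyset$. Let $\deg_i(U)$ be the number of members of $H_i$ containing $U$. Put
$\mu_i(U)=\deg_i(U)/|H_i|$ if $i$ is alive, and $\mu_i(U)=0$ otherwise. As long as the
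number $u$ of alive symbols exceeds $K$, set $D=(K/u)^{1/r}n/r$ and make one of the
following steps. All choices are made by a fixed rule.
\begin{itemize}
\item[(a)] If $0<\deg_i(U)<2^{-r}D^{r-|U|}$ for some $i$ and some $U$ with
$0\le|U|\le d$, move all members of $H_i$ containing $U$ to $P_i$, and assign $U$ to
them.
\item[(b)] Otherwise, among the items with $\mu_i(U)>0$, choose $(i,U)$ to maximize the
sum of $\mu_j(V)$ over the items $(j,V)$ that conflict with it. Ask whether $\mathbf c$
contains $(i,U)$. If not, delete from $H_i$ all sets containing $U$. If so, then for each
conflicting $(j,V)$ delete from $H_j$ all sets containing $V$.
\end{itemize}
Step (b) never deletes from $H_j$ a set on which $\mathbf c$ is constantly $j$.

\smallskip\noindent\emph{A positive answer deletes many sets.}
Consider a step (b). Let $i\ne j$ and $S\in H_i\cap H_j$. Some word of $\{i,j\}^S$ is
missing from $\cC|_S$, and by the definition of $H_i$ and $H_j$ it is not constant. It
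gives a partition $S=U\cup V$ for which $(i,U)$ and $(j,V)$ are conflicting items. Since
(a) does not apply,
$$\mu_i(U)\mu_j(V)\ge\frac{4^{-r}D^r}{|H_i||H_j|}.$$
For the same reason $|H_i|\ge2^{-r}D^r$ for every alive $i$. Apply Cauchy--Schwarz to the
function $S\mapsto\sum_{i:\,S\in H_i}1/|H_i|$, whose values sum to $u$. With sums over
alive symbols, and using $\binom nr\le(en/r)^r$, we get
$$D^r\sum_{i\ne j}\frac{|H_i\cap H_j|}{|H_i||H_j|}
\ge\frac{D^ru^2}{\binom nr}-\sum_i\frac{D^r}{|H_i|}
\ge\frac{uK}{e^r}-u2^r\ge\frac{uK}{2e^r}.$$
So the sum of $\mu_i(U)\mu_j(V)$ over ordered conflicting pairs is at least
$uK/(2(4e)^r)$. The sum of all $\mu_i(U)$ is at most $2^ru$. Hence the maximum in (b) is
at least $K/(2(8e)^r)$. An $r$-set has $2^r$ subsets, so the proportions of the families
$H_j$ deleted by a positive answer add up to at least
$$\frac K{2(16e)^r}\ge\frac K{100^r}=(4\omega)^r.$$
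In particular every step removes a set, and the procedure stops.

\smallskip\noindent\emph{There are few runs.}
The potential $\sum_{j\ \rm alive}(1+\ln|H_j|)$ is nonnegative and never increases. A
positive answer lowers it by at least $(4\omega)^r$. Since $en/d\le k^3$, it starts at no
more than $k(1+3r\ln k)\le4rk\ln k$. So there are at most $t=4rk\ln k/(4\omega)^r$
positive answers. The set of positively answered items determines the whole run, and the
number of items is at most $k(en/d)^d<k^{3r}$. As $\mathbf c$ ranges over $\cC$, the
number of different runs is therefore at most
$$k^{3rt}=\exp\left(\frac{12r^2}{4^r}\cdot\frac{k\ln^2k}{\omega^r}\right)\le e^{3n}.$$

\smallskip\noindent\emph{Each run comes from few codewords.}
Fix a run. Rename the symbols $1,\dots,k$ so that those staying alive longer come first,
and put $\alpha_j=\min\{1,(K/j)^{1/r}\}$. Let $j>K$. Then $H_j$ is empty at the end, so
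all $r$-subsets of $\mathbf c^{-1}(j)$ belong to $P_j$. While $j$ was alive we had
$u\ge j$, and step (a) used each pair $(j,U)$ at most once. Hence $P_j$ is
$\alpha_j$-sparse, and Lemma~\ref{lem:sparse} bounds the number of possibilities for
$\mathbf c^{-1}(j)$ of each size. For $j\le K$ the same bound is trivial, as
$\alpha_j=1$. So the number of codewords with this run is at most
$$\sum_{\lambda_1+\dots+\lambda_k=n}\ \prod_j
\frac{\alpha_j^{-d}(2\alpha_jn)^{\lambda_j}}{\lambda_j!}
=\frac{\bigl(2n\sum_j\alpha_j\bigr)^n}{n!}\prod_j\alpha_j^{-d}
\le\bigl(1600e\,\omega k^{d/r}\bigr)^n\,k^{dk/r}.$$
Here we used $\alpha_j\ge k^{-1/r}$ and $\sum_j\alpha_j\le2K^{1/r}k^{d/r}$. Multiplying
by $e^{3n}$ finishes the proof. \hfill$\Box$

\section{Constructions}\label{sec:constr}
The lower bound in (\ref{eq:theta}) is a product construction. Split $[n]$ into $p$
blocks of length at least $\lfloor n/p\rfloor$, and give $d_g$ of them to each pair
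$g=\{i,j\}$, $i<j$. On such a block allow the words over $g$ with at most one $j$. The
product is admissible and has at least $(\lfloor n/p\rfloor+1)^p$ words.

\paragraph{Triangle construction.}
To beat one product we take a union of many, indexed by a hidden vector. The coordinates
changed along any one side of a triangle will determine this vector, and that prevents
further shattering.

Let $T_1,\dots,T_t$ be triangles of $G$, not necessarily distinct, and let
$r_1,\dots,r_t$ be positive integers with $\sum_{a:\,g\subset T_a}r_a\le d_g$ for every
$g$. Consider the following experiment, in which all choices are independent. Every pair
$g$ throws $d_g$ balls. For each $a$ with $g\subset T_a$, a ball lands in bin $a$ with
probability $r_a/d_g$; with the remaining probability it is lost. A ball in bin $a$
receives a uniformly random nonzero vector of $\FF_2^{r_a}$. Bin $a$ is \emph{good} if,
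for each of the three pairs $g\subset T_a$, the vectors on the balls of $g$ in this bin
span $\FF_2^{r_a}$.

\begin{prop}\label{prop:gadget}
Let $W$ be the sum of $r_a$ over the good bins. Then $\rho(\vec s)\ge\mathbb E\,2^W$.
\end{prop}
\begin{proof}
Let $n=pN$, where $N$ is divisible by every $2(2^{r_a}-1)$. For each $a$ take a block
$B_a$ of $3r_aN$ coordinates. Label them by triples
$$(w_x,v_x,b_x)\in T_a\times(\FF_2^{r_a}\setminus\{0\})\times\FF_2,$$
using every triple equally often. Call $w_x$ the \emph{base} of $x$. For $w\in T_a$
denote the other two symbols of $T_a$ by $w^{(0)}$ and $w^{(1)}$. Given
$\xi=(\xi_1,\dots,\xi_t)$ with $\xi_a\in\FF_2^{r_a}$, the \emph{alternative} of
$x\in B_a$ is $w_x^{(\varepsilon)}$, where $\varepsilon=\langle\xi_a,v_x\rangle+b_x$. For
each $g=\{i,j\}$, $i<j$, add $(d_g-\sum_{a:\,g\subset T_a}r_a)N$ one-coordinate blocks,
with base $i$ and alternative $j$.

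The base and the alternative of a coordinate form its \emph{type}. For every $\xi$ there
are $d_gN$ coordinates of type $g$. If $g\subset T_a$, then $r_aN$ of them lie in $B_a$,
and every nonzero vector occurs equally often among these.

Let $A$ be the union of sets $A_g$, where $A_g$ consists of $d_g$ coordinates of type
$g$. Call $(\xi,A)$ \emph{valid} if $\{v_x:x\in A_g\cap B_a\}$ spans $\FF_2^{r_a}$
whenever $\xi_a\ne0$ and $g\subset T_a$. The word of $(\xi,A)$ takes the alternative on
$A$ and the base elsewhere. Let $\cC$ consist of the words of all valid pairs.

\smallskip\noindent\emph{Size.}
A word determines $A$, and it determines $\langle\xi_a,v_x\rangle$ for $x\in A\cap B_a$.
Suppose two valid pairs with the same word had $\xi_a\ne\xi'_a$. One of these vectors is
nonzero, so the $v_x$ with $x\in A\cap B_a$ span, which forces $\xi_a=\xi_a'$. Thus
$|\cC|$ is the number of valid pairs.

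For fixed $\xi$ there are $\prod_g\binom{d_gN}{d_g}=(1+o(1))\pi(\vec s)n^p$ sets $A$. As
$N\to\infty$, the proportion of valid ones tends to the probability that every bin with
$\xi_a\ne0$ is good. These probabilities sum over $\xi$ to $\mathbb E\,2^W$.

\smallskip\noindent\emph{Admissibility.}
Suppose $\cC$ $g$-shatters $S$. For each block $B$ meeting $S$ we find a pattern in
$g^{S\cap B}$ such that every valid pair showing it has $|A_g\cap B|\ge|S\cap B|$. Some
codeword shows all these patterns at once, so $|S|\le d_g$ will follow.

A one-coordinate block meeting $S$ has type $g$, and we take its alternative. If
$B=B_a$, then $g\subset T_a$. Write $S\cap B=S'\cup S''$, where $S'$ holds the
coordinates with base in $g$ and $S''$ holds the others. At $x\in S'$ prescribe the
symbol of $g$ different from $w_x$. This forces $S'\subseteq A_g$ and prescribes the
values $\langle\xi_a,v_x\rangle$ for $x\in S'$. If $S''=\emptyset$, we are done.

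Otherwise, consider the valid pairs that show the prescribed symbols on $S'$ and have
$|A_g\cap B|<|S'|+|S''|$. Let $\Xi$ be the set of their vectors $\xi_a$. If $\Xi$ has a
nonzero member, then validity shows that $\{v_x:x\in S'\}$ has rank at least
$r_a-|S''|+1$, so $|\Xi|\le2^{|S''|-1}$. If not, then $|\Xi|\le1$. In both cases
$|\Xi|<2^{|S''|}$. A word with values in $g$ throughout $S''$ takes the alternatives
there, and these depend only on $\xi_a$. So we can prescribe on $S''$ a pattern that no
member of $\Xi$ produces.
\end{proof}

To prove (\ref{eq:exp}), let $k=3$ and $d_g=d=p/3$, and take one triangle with $r_1=d$.
A set of $d$ random nonzero vectors spans $\FF_2^d$ with probability at least
$\prod_{i\ge1}(1-2^{-i})>1/4$. Hence $\rho(\vec s)\ge2^d/64$. Moreover,
$p!\,\pi(\vec s)=3^{-p}\binom p{d,d,d}$ is the largest of at most $(p+1)^2$ trinomial
probabilities, so it is at least $(p+1)^{-2}$. Now (\ref{eq:mono}) gives (\ref{eq:exp}),
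and Theorem~\ref{thm:main} is proved.

For the lower bound in (\ref{eq:rho}), take all $r_a=1$ and a list $T_1,\dots,T_t$ that
cannot be extended. Every triangle of $G$ then has an edge $g$ lying in exactly $d_g$
members of the list, so $\tau\le3t$. Each bin is good with probability at least
$(1-1/e)^3>1/4$. By Jensen's inequality, $\rho(\vec s)\ge2^{t/4}\ge2^{\tau/12}$.

It remains to show that (\ref{eq:rho}) is sharp. When $p=3\tau$, as for one triangle with
equal weights, the upper bound is $2100^\tau$. So only the constant can be improved in
the lower bound.

For the upper bound, let $M\ge2$, $d_{0,1}=2M-2$ and $d_{0,2}=d_{1,2}=1$. Take blocks
$Y_1,\dots,Y_M$ and $Z_1,\dots,Z_M$ of length $N$, and start from the word that is $0$ on
the $Y$'s and $1$ on the $Z$'s. Choose $h\in[M]$ and write $2$ at one coordinate of $Y_h$
and at one of $Z_h$. Then exchange $0$ and $1$ at $2M-2$ coordinates outside
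$Y_h\cup Z_h$. This produces $(M+o(1))\pi(\vec s)n^p$ words.

On any $2M-1$ coordinates, the binary complement of the starting word is missing. The
pattern $22$ occurs only on pairs $(y,z)\in Y_h\times Z_h$, and there $(2,0)$ and $(1,2)$
are missing. So the code is admissible. The product of $\tau$ copies over disjoint
alphabets has $p=2M\tau$ and gives $\rho(\vec s)\ge M^\tau=(p/2\tau)^\tau$. This
completes the proof of Theorem~\ref{thm:triangle}.

\paragraph{Polynomial construction.}
We turn to the lower bounds of Theorem~\ref{thm:short}. Over an alphabet $Q$ of size $L$,
take all words of length $\ell\le mL$ that use no symbol more than $m$ times. This
\emph{basic code} has bi-dimension at most $m$. There are at least $(mL/e)^\ell$
injections $[\ell]\to Q\times[m]$, and each word arises from at most $m^\ell$ of them.
So the basic code has at least $(L/e)^\ell$ words. With $L=k$ and $m=d$ this proves (i).

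For longer codes we multiply basic codes over the sets of a Reed--Solomon packing, as in
Kautz and Singleton \cite{KS}. Cibulka \cite{Ci} uses projective planes in a related way.

\begin{prop}\label{prop:RS}
For all $n$, $k$ and all integers $1\le t\le d$,
$$\Mbi(n,d)^{1/n}\ge\frac1{16e}\min\left\{k^{t/(t+1)},\ \frac{dk^2}{tn}\right\}.$$
\end{prop}
\begin{proof}
Let $y=\max\{k^{1/(t+1)},\,4tn/(dk)\}$ and choose a prime $q\in[y,2y]$. It suffices to
find $(k/(2eq))^n$ words, which is trivial if $q>k$. Otherwise let
$L=\lfloor k/q\rfloor$, so $k/(2q)\le L\le q^t$. Choose $L$ polynomials over $\FF_q$ of
degree at most $t$ with constant term zero. Adding constants gives $qL\le k$
polynomials, which we use as symbols. For $a,b\in\FF_q$ let $Q_{a,b}$ be the set of
symbols taking the value $b$ at $a$. These $q^2$ sets have size $L$, and any two symbols
lie together in at most $t$ of them.

Put $m=\lfloor d/t\rfloor$. Since $q^2mL\ge qdk/(4t)\ge n$, we can split $[n]$ into $q^2$
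blocks of length at most $mL$, some possibly empty. Place the basic code over $Q_{a,b}$
on block $(a,b)$. The product has at least $(L/e)^n$ words. A $g$-shattered set meets at
most $t$ blocks, each in at most $m$ coordinates, so it has size at most $d$.
\end{proof}

The choice $t=d$ gives (ii) and the first part of (iii), and $t=1$ gives the second part.

For the lower bound in (\ref{eq:short}), write $r=d+1$. By (i) we may assume $n>dk$. We
may also assume that $k$ is large, since $R\ge1$ and $\Lambda\le k$. Taking
$t=\min\{d,\lceil\ln k\rceil\}$ gives
$$R=\Omega\left(\min\left\{k^{d/r},\ \frac p{n\ln k}\right\}\right).$$
This is enough if $n\ge k\ln k$ or $k^{1/r}\le\ln k$, because then
$\Lambda=O(k^{d/r}\ln k)$.

So let $n<k\ln k$ and $k^{1/r}>\ln k$. Set aside $k'=\lceil k/\ln k\rceil\le k/2$
symbols. Over the other symbols take the basic code with $m=d$ and length $d(k-k')$. Over
the $k'$ symbols take the code of Proposition~\ref{prop:RS} with $t=d$ and length
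$n'=n-d(k-k')$. Here
$$\min\left\{k'^{\,d/r},\ \frac{k'^2}{n'}\right\}
\ge\min\left\{\frac{k^{d/r}}{\ln k},\ \frac k{\ln^3k}\right\}\ge\frac{k^{d/r}}{\ln^2k}.$$
The product of the two codes has bi-dimension at most $d$, and its size is at least
$$\left(\frac k{2e}\right)^{d(k-k')}\left(\frac{k^{d/r}}{16e\ln^2k}\right)^{n'}
\ge\frac{k^{d(n+k-k')/r}}{(16e\ln^2k)^n}.$$
Since $k^{k'}\le e^{2k}\le e^{2n}$, Theorem~\ref{thm:short} follows.

\section{Open problems}
We have not found the exact value of $\forb(n,\vec s)$, or its leading coefficient, when
$G$ contains a triangle. The first case is $\vec s=(2,2,2)$. There
Proposition~\ref{prop:gadget} gives $(2/27+o(1))n^3$ words, twice as many as the product
construction.

What is the infimum of the numbers $\kappa$ such that
$\forb(n,\vec s)\le(\kappa^p+o(1))\binom np$ for every fixed $\vec s$?
Theorem~\ref{thm:main} places it in $[2^{1/3},4]$. If only ternary codes are considered,
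it lies in $[2^{1/3},16/9]$.

For short codes, the correct logarithmic factors in (\ref{eq:short}) are unknown outside
the ranges (i)--(iii). It is also open what replaces $\Lambda$ when $n<p$ and the $s_g$
are unequal.

\end{document}
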